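\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\db}{\bar\partial}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cc}{c}
\DeclareMathOperator{\Db}{D}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Hom}{Hom}
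\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\str}{str}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The orientation theorem for twisted K3 surfaces]{A short proof of the orientation theorem\\ for twisted K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A derived equivalence between twisted K3 surfaces preserves the orientation of the four positive directions in cohomology.
  This is due to Huybrechts, Macr\`i, and Stellari in the untwisted case and to Reinecke in general.
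  We give a short proof.
  Instead of the Fourier--Mukai kernel, we deform a single morphism on a single surface.
  We do so along a formal gerbe of infinite order, on which simple complexes generically become shifts of sheaves.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $X$ be a complex projective K3 surface.
An automorphism of $X$ takes effective curves to effective curves, so it cannot act on $\Hh^2(X,\Z)$ as $-\id$.
Donaldson \cite{Don90} shows, by far deeper means, that no diffeomorphism acts in this way either.
Guided by mirror symmetry, Szendr\H{o}i \cite{Sze01} predicted an analog for the derived category:
no autoequivalence should act on $\Hh^*(X,\Z)$ as
\[ j := \id_{\Hh^0 \oplus \Hh^4} \oplus -\id_{\Hh^2}. \]
Huybrechts, Macr\`i, and Stellari prove this in \cite{HMS09}.
The version for twisted K3 surfaces, conjectured in \cite[Conj.~4.9]{HS05}, is the main theorem of Reinecke's paper \cite{Rei19}.

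An equivalence turns sheaves into complexes, and the first Chern class of a complex has no reason to be effective.
We show that the naive argument with effective curves nevertheless works after one formal deformation.

\subsection*{The setup}

Let $B \in \Hh^2(X,\Q)$ and let $\alpha \in \Hh^2(X,\cO_X^*)$ be its image under the exponential map.
The pair $(X,\alpha)$ is a \emph{twisted K3 surface} with \emph{$B$-field lift} $B$.
We write $\Db(X,\alpha)$ for the bounded derived category of $\alpha$-twisted coherent sheaves.
Its cohomological counterpart $\widetilde{\Hh}(X,B,\Z)$ is the group $\Hh^*(X,\Z)$ with the pairing
\[ \langle (r,c,s),(r',c',s') \rangle := (c.c') - rs' - r's \]
of signature $(4,20)$ and the weight-$2$ Hodge structure whose $(2,0)$-part is spanned by $e^B\sigma$.
Here, $\sigma$ is a nonzero holomorphic two-form.

For a K\"ahler class $\omega$, the real and imaginary parts of $e^B\sigma$ and $e^{B+i\omega}$ form an ordered basis of a positive-definite four-space.
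Orthogonal projection transports the resulting orientation to all positive-definite four-spaces, and the outcome does not depend on $\sigma$ or $\omega$.
As in \cite{Rei19}, we call an isometry \emph{signed} if it respects these orientations.

Every $F \in \Db(X,\alpha)$ has a Mukai vector $v(F) \in \widetilde{\Hh}(X,B,\Z)$.
Every twisted Fourier--Mukai equivalence $\Phi$ induces a Hodge isometry $\Phi^{\Hh}$ with $v(\Phi F) = \Phi^{\Hh}v(F)$; see \cite[Props.~1.2, 4.3]{HS05}.

\subsection*{Our results}

We give a new proof of the following statement.

\begin{mainthm}[{\cite[Thm.~A]{Rei19}}]\label{thm:main}
  Let $(X,\alpha)$ and $(X',\alpha')$ be complex projective twisted K3 surfaces, with $B$-field lifts $B$ and $B'$.
  For every Fourier--Mukai equivalence $\Phi \colon \Db(X,\alpha) \to \Db(X',\alpha')$, the Hodge isometry $\Phi^{\Hh} \colon \widetilde{\Hh}(X,B,\Z) \to \widetilde{\Hh}(X',B',\Z)$ is signed.
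\end{mainthm}

The converse is an earlier result of Huybrechts and Stellari, based on Yoshioka's work on twisted sheaves.

\begin{thm}[{\cite[Thm.~0.1]{HS06}}]\label{thm:HS}
  In the same notation, every signed Hodge isometry $\widetilde{\Hh}(X,B,\Z) \to \widetilde{\Hh}(X',B',\Z)$ is induced by a Fourier--Mukai equivalence $\Db(X,\alpha) \to \Db(X',\alpha')$.
\end{thm}

All exact $\C$-linear equivalences between these categories are of Fourier--Mukai type \cite[Thm.~1.1]{CS07}.
We therefore recover the strong derived Torelli theorem \cite[Thm.~B, Cor.~C]{Rei19}.

\begin{maincor}
  The Hodge isometries induced by equivalences $\Db(X,\alpha) \to \Db(X',\alpha')$ are exactly the signed ones.
  In particular, $\Aut\bigl(\Db(X,\alpha)\bigr) \to \Oo\bigl(\widetilde{\Hh}(X,B,\Z)\bigr)$ has as its image the group of signed Hodge isometries.
\end{maincor}

Both earlier proofs deform the kernel of $\Phi$ until there are so few spherical objects that the methods of \cite{HMS08} apply.
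In \cite{HMS09}, the kernel is deformed along a formal twistor line by means of Hochschild cohomology, and the general fiber is studied with stability conditions.
In \cite{Rei19}, it is deformed algebraically, using moduli stacks of twisted complexes, a derived determinant morphism, the Hilbert stack, and Artin approximation.
That deformation is carried out twice, with a change of $B$-field on one of a Zariski-dense set of special divisors in the moduli space of K3 surfaces.

Our proof needs none of these tools, nor the results of \cite{HMS08}.
It keeps the first step of \cite{Rei19}, a short application of Theorem~\ref{thm:HS}.
The rest consists of a power series construction and a dimension count in one spectral sequence.
We do not revisit the lattice-theoretic computation of the index of the signed isometries in \cite[\S 2]{Rei19}, which is independent of Theorem~\ref{thm:main}.
For an extension of Theorem~\ref{thm:main} to positive characteristic, see \cite[Thm.~8.1]{Bra19}; for a recent application to stability manifolds, see \cite{Ouc26}.

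\subsection*{Outline of the proof of Theorem~\ref{thm:main}}

If the theorem fails, then some equivalence induces $j$ (\S\ref{subsect:reduction}).
Fix a primitive ample line bundle $H$, a smooth curve $C \in |nH|$, and a surjection from a line bundle on $C$ to the skyscraper sheaf of a point.
The equivalence turns this surjection into a morphism $u \colon G \to E$ of simple complexes with
\[ v(G) = (0,-nH,s) \quad \text{and} \quad v(E) = (0,0,1). \]

In \S\ref{sect:sheaves}, we deform $X$ over $\C[[t]]$ so that only the powers of $H$ survive in the Picard group, and we deform $\alpha$ to a class of infinite order.
Flat twisted sheaves on this deformation have rank $0$ and satisfy $\chi \leq 0$ in pairs.
It follows that a deformation of a simple complex is a shifted sheaf, up to $t$-torsion.
In \S\ref{sect:deform}, we show that $u$ deforms.
The existence of the deformed morphism forces the shifts for $G$ and $E$ to agree.
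The shift for $E$ is even because lengths are positive.
Hence $-nH$ is effective, which is absurd.

Several ingredients are borrowed.
The ideas of removing spherical objects by a deformation, of killing line bundles at first order, and of working modulo $t$-torsion come from \cite{HMS08,HMS09}.
Reinecke \cite{Rei19} already exploits a varying Brauer class and the unobstructedness of simple complexes of rank $0$ with trivial determinant.
The trace argument behind such unobstructedness goes back to Mukai and Artamkin \cite{Muk84,Art88}.
The description of complexes on a gerbe by curved superconnections, including the local normal form, is modeled on Block \cite{Blo10}.
Comparing the Ext groups of a complex on a surface with those of its cohomology sheaves is a standard device; cf.\ \cite[\S 2]{BM01}.
What appears to be new is that one morphism detects the orientation, provided that it is deformed along a gerbe of infinite order.

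\subsection*{Notation and conventions}

We use the classical topology and identify algebraic and analytic coherent sheaves on $X$ by GAGA.
Fix a finite Stein open cover $\{U_i\}$ of $X$ on which $B$ has a \v{C}ech representative with bounded denominators.
Then $\alpha$ is represented by a locally constant cocycle $\alpha_{ijk}$ with $\alpha_{ijk}^N = 1$ for some $N > 0$.
Given a cocycle $\gamma_{ijk}$ of units in a sheaf of commutative rings, a \emph{$\gamma$-twisted sheaf} consists of modules $F_i$ on $U_i$ and isomorphisms $g_{ij} = g_{ji}^{-1} \colon F_j \to F_i$ on $U_{ij}$ with $g_{ii} = \id$ and $g_{ij}g_{jk}g_{ki} = \gamma_{ijk}$.
The sheaf $\sHom$ between two $\gamma$-twisted sheaves is untwisted.

We use the following basic facts about $\Db(X,\alpha)$; see \cite{Cal00,HS05}.
Every morphism is isomorphic to a chain map between bounded complexes of twisted vector bundles.
Serre duality holds, and $\chi(F,F') = -\langle v(F),v(F') \rangle$.
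If $\rk F = 0$, then $\det F$ is an untwisted line bundle and the middle component of $v(F)$ is $\cc_1(F) := \cc_1(\det F)$.
If $F$ is moreover a sheaf, then $\cc_1(F)$ is the class of the curves in its support, counted with multiplicity.
A sheaf of finite length $l$ has Mukai vector $(0,0,l)$.
An object $F$ is \emph{simple} if $\Hom(F,F) = \C$.

We set $R := \C[[t]]$ and denote by $\cA^q$ the sheaf of smooth $(0,q)$-forms on $X$.

\section{Sheaves on a formal twisted K3 surface}\label{sect:sheaves}

In this section and the next, we fix a projective twisted K3 surface $(X,\alpha)$, a $B$-field lift, and a primitive ample line bundle $H$.

\subsection{The deformation}\label{subsect:deformation}

We first deform the surface.
The contraction pairing
\[ \Hh^1(X,T_X) \times \Hh^1(X,\Omega_X) \to \Hh^2(X,\cO_X) \simeq \C \]
is perfect and $\Pic(X)$ is countable.
We can therefore choose $\xi \in \Hh^1(X,T_X)$ which annihilates $\cc_1(L)$ if and only if $L$ is a power of $H$.
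The deformation space of the pair $(X,H)$ is smooth, and its tangent space is the annihilator of $\cc_1(H)$; see \cite[Ch.~6]{Huy16}.
Thus, $(X,H)$ has a deformation over a disk with Kodaira--Spencer class $\xi$.

Let $\cX = (X,\cO_\cX)$ be the completion of this family along the central fiber.
The sheaf of $R$-algebras $\cO_\cX$ is locally isomorphic to $\cO_X[[t]]$, and $H$ extends to a line bundle on $\cX$.
Let
\[ o \colon \Pic(X) \to \Hh^2(X,\cO_X) \]
be the boundary map of the sequence $0 \to \cO_X \to (\cO_\cX/t^2)^* \to \cO_X^* \to 1$, in which $f \in \cO_X$ maps to $1+tf$.
Up to a nonzero constant, $o(L)$ is the contraction of $\xi$ with $\cc_1(L)$ \cite[\S 3.3]{Ser06}.
Hence $\ker o = \Z H$.

We need the Dolbeault description of $\cX$; cf.\ \cite[\S 6.1]{Huy05}.
The varying complex structure is given by a power series $\varphi$ in $t$, without constant term, whose coefficients are $T_X$-valued $(0,1)$-forms.
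The operator
\[ \db_t := \db + \sum_k \varphi^k \wedge \frac{\partial}{\partial z_k} \]
is an $R$-linear derivation of $\cA^\bullet[[t]]$ of square zero, and its kernel on $\cA^0[[t]]$ is $\cO_\cX$.
Since $\db_t \equiv \db \bmod t$, solving order by order shows that $\bigl(\cA^\bullet(U)[[t]],\db_t\bigr)$ is exact in positive degrees for every Stein open set $U$.

Next, we deform the twist.
As $\Q \cdot o(\Pic(X))$ is countable, there is a smooth $(0,2)$-form $h$ on $X$ with
\begin{equation}\label{eq:generic}
  [h] \notin \Q \cdot o(\Pic(X)) \subset \Hh^2(X,\cO_X).
\end{equation}
It is $\db_t$-closed for degree reasons.
Choose $\eta_i \in \cA^1(U_i)[[t]]$ and $f_{ij} = -f_{ji} \in \cA^0(U_{ij})[[t]]$ with
\begin{equation}\label{eq:eta}
  \db_t\eta_i = h \quad \text{and} \quad \db_t f_{ij} = \eta_i - \eta_j.
\end{equation}
Then $h_{ijk} := f_{ij} + f_{jk} + f_{ki}$ is a \v{C}ech cocycle of $\cO_\cX$ whose reduction modulo $t$ represents $\pm[h]$.
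Define
\[ \ta_{ijk} := \alpha_{ijk} \cdot \exp(t h_{ijk}) \in \cO_\cX^*(U_{ijk}). \]

\subsection{Coherent sheaves}\label{subsect:coherent}

The usual finiteness theorems hold on $\cX$:
\begin{enumerate}[label={\upshape(\alph*)}]
  \item\label{item:noetherian} the sheaf $\cO_\cX$ is coherent with noetherian stalks, and increasing chains of coherent subsheaves of a coherent sheaf are locally stationary;
  \item\label{item:finite} the cohomology groups of a coherent $\cO_\cX$-module are finitely generated over $R$.
\end{enumerate}
See \cite[\S\S 1.2, 3.2]{KS12}, where they are proved even for noncommutative deformations.
The local rings of $\cO_\cX$ are regular, as $t$ is a nonzerodivisor with regular quotient.
Hence coherent sheaves locally have finite free resolutions.

Let $\Db(\cX,\ta)$ be the derived category of complexes of $\ta$-twisted sheaves with bounded coherent cohomology.
The \emph{reduction} of $\cF \in \Db(\cX,\ta)$ is $\cF_0 := \cF \otimes^{\mathbf{L}}_{\cO_\cX} \cO_X \in \Db(X,\alpha)$.
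For two objects $\cF$ and $\cF'$, the $R$-modules $\Ext^p(\cF,\cF')$ are finitely generated by \ref{item:finite} and the local-to-global spectral sequence.
Put
\[ e^p(\cF,\cF') := \rk_R \Ext^p(\cF,\cF'). \]
The triangle $\cF' \xrightarrow{t} \cF' \to \cF'_0$ and adjunction give exact sequences
\begin{equation}\label{eq:base-change}
  0 \to \Ext^p(\cF,\cF')/t \to \Ext^p(\cF_0,\cF'_0) \to \ker\bigl(t \mid \Ext^{p+1}(\cF,\cF')\bigr) \to 0.
\end{equation}
In particular,
\begin{equation}\label{eq:semicontinuity}
  e^p(\cF,\cF') \leq \dim \Ext^p(\cF_0,\cF'_0) \quad \text{and} \quad \sum_p (-1)^p e^p(\cF,\cF') = \chi(\cF_0,\cF'_0).
\end{equation}

We call a coherent $\ta$-twisted sheaf $\cM$ \emph{flat} if $t$ acts injectively on it.
Its reduction is then the sheaf $\cM/t\cM$.
The next lemma is the reason for our choice of $\xi$ and $h$.

\begin{lem}\label{lem:flat}
  Let $\cM$ and $\cN$ be flat coherent $\ta$-twisted sheaves.
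  \begin{enumerate}[label={\upshape(\roman*)}]
    \item\label{item:class} We have $\rk \cM_0 = 0$ and $\cc_1(\cM_0) = mH$ for some $m \geq 0$.
    \item\label{item:euler} We have $e^2(\cM,\cN) \leq e^1(\cM,\cN)$, and $e^p(\cM,\cN) = 0$ for $p \notin \{0,1,2\}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{item:class}.
  Let $r := \rk \cM_0$.
  By flatness, a local finite free resolution of $\cM$ reduces to one of $\cM_0$, so its alternating rank is $r$.
  The determinant \cite{KM76} of such a resolution is functorial for isomorphisms of the resolved sheaf, and a unit $\lambda$ acts on it by $\lambda^r$.
  Thus, $\det \cM$ is an $\ta^r$-twisted line bundle with reduction $\det \cM_0$.

  Its $N$-th power is twisted by $\exp(Nr\,t h_{ijk})$ and reduces to an untwisted line bundle $L$ on $X$.
  On a refinement of the cover, the transition functions of $(\det \cM)^N$ are therefore lifts of those of $L$, with coboundary $1 + Nr\,t h_{ijk}$ modulo $t^2$.
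  This means that $o(L) = \pm Nr[h]$, and \eqref{eq:generic} forces $r = 0$.
  Now $\det \cM$ is itself untwisted, so $\det \cM_0 \in \ker o = \Z H$.
  Lastly, $m \geq 0$ because $\cc_1(\cM_0)$ is effective or zero.

  \ref{item:euler}.
  The vanishing follows from \eqref{eq:semicontinuity}, since $\cM_0$ and $\cN_0$ are sheaves on a smooth projective surface.
  By \eqref{eq:semicontinuity} and \ref{item:class},
  \[ e^0(\cM,\cN) - e^1(\cM,\cN) + e^2(\cM,\cN) = -\bigl(\cc_1(\cM_0).\cc_1(\cN_0)\bigr) \leq 0. \qedhere \]
\end{proof}

\subsection{Simple complexes}\label{subsect:simple}

Let $\cF \in \Db(\cX,\ta)$.
By \ref{item:noetherian} and the compactness of $X$, the $t$-power torsion of the $i$-th cohomology sheaf of $\cF$ is coherent and killed by a fixed power of $t$.
Denote the quotient by this torsion by $\cF^{(i)}$; it is flat.

A coherent sheaf $\mathcal{T}$ that is killed by a power of $t$ contributes nothing to the ranks $e^p$.
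It also satisfies $v(\mathcal{T}_0) = 0$.
Indeed, by additivity we may assume $t\mathcal{T} = 0$, and then the cohomology of $\mathcal{T}_0$ consists of one copy of $\mathcal{T}$ in each of the degrees $-1$ and $0$.
Consequently,
\begin{equation}\label{eq:mukai}
  v(\cF_0) = \sum_i (-1)^i v\bigl(\cF^{(i)}_0\bigr).
\end{equation}

\begin{lem}\label{lem:one-sheaf}
  If $\cF_0$ is simple, then at most one of the sheaves $\cF^{(i)}$ is nonzero.
\end{lem}

\begin{proof}
  After inverting $t$, the spectral sequence for the Ext groups of a complex in terms of its cohomology sheaves reads
  \[ E_2^{p,q} = \bigoplus_i \Ext^p\bigl(\cF^{(i)},\cF^{(i+q)}\bigr)[t^{-1}] \;\Longrightarrow\; \Ext^{p+q}(\cF,\cF)[t^{-1}]. \]
  By Lemma~\ref{lem:flat}\ref{item:euler}, it is concentrated in the columns $p = 0,1,2$.
  Hence $E_2^{1,-1}$ survives, and $E_\infty^{0,0}$ is the kernel of $d_2 \colon E_2^{0,0} \to E_2^{2,-1}$.
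  The same lemma gives $\dim E_2^{2,-1} \leq \dim E_2^{1,-1}$, with dimensions taken over $\C((t))$.
  Using \eqref{eq:semicontinuity}, we find
  \[ 1 \geq e^0(\cF,\cF) \geq \bigl(\dim E_2^{0,0} - \dim E_2^{2,-1}\bigr) + \dim E_2^{1,-1} \geq \dim E_2^{0,0}. \]
  Each nonzero $\cF^{(i)}$ contributes its identity to $E_2^{0,0}$.
\end{proof}

\begin{rem}
  It is essential to deform the twist, even when $\alpha$ is trivial.
  The square of the spherical twist in $\cO_X$ sends the skyscraper sheaf of a point $x$ to a simple complex with the two cohomology sheaves $\mathcal{I}_x$ and $\cO_X$.
  On an untwisted deformation of $X$, both persist.
\end{rem}

We can now run the argument with effective curves.

\begin{prop}\label{prop:effective}
  Let $u \colon G \to E$ be a nonzero morphism between simple objects of $\Db(X,\alpha)$, with $v(E) = (0,0,1)$ and $\Ext^p(G,E) = 0$ for all $p < 0$.
  If $u$ is the reduction of a morphism $\cG \to \cE$ in $\Db(\cX,\ta)$, then $\cc_1(G) = mH$ for some $m \geq 0$.
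\end{prop}

\begin{proof}
  We may assume $v(G) \neq 0$.
  By \eqref{eq:mukai} and Lemma~\ref{lem:one-sheaf}, there are unique integers $a$ and $b$ for which $\cM := \cG^{(a)}$ and $\cN := \cE^{(b)}$ are nonzero.
  Then
  \[ v(G) = (-1)^a v(\cM_0), \quad v(E) = (-1)^b v(\cN_0), \quad \text{and} \quad e^p(\cG,\cE) = e^{p+a-b}(\cM,\cN). \]
  In view of Lemma~\ref{lem:flat}\ref{item:class}, it suffices to show that $a$ is even.
  The sheaf $\cN_0$ has Mukai vector $(0,0,(-1)^b)$.
  It therefore has finite support and length $(-1)^b$.
  Thus, $b$ is even and $\cN_0$ is the skyscraper sheaf of a point $y$.
  We will prove that $a = b$.

  By Nakayama's lemma, $\cN$ is supported at $y$, and its stalk is a quotient $S/\fp$ of $S := \cO_{\cX,y}$.
  The maximal ideal of the noetherian local ring $S/\fp$ is generated by the nonzerodivisor $t$.
  Hence $S/\fp$ is a discrete valuation ring, $\fp$ is prime, and $(S/\fp)[t^{-1}]$ is the residue field $\kappa$ of $S_\fp$.
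  It follows that
  \[ \Ext^p(\cM,\cN)[t^{-1}] = \Ext^p_S(\cM_y,\kappa) = \Ext^p_{S_\fp}\bigl((\cM_y)_\fp,\kappa\bigr). \]
  A nonzero finitely generated module over a local ring surjects onto the residue field.
  We conclude that
  \begin{equation}\label{eq:nakayama}
    e^p(\cM,\cN) \neq 0 \text{ for some } p \quad \Longrightarrow \quad e^0(\cM,\cN) \neq 0.
  \end{equation}

  Since $\Ext^{-1}(G,E) = 0$, the module $\Hom(\cG,\cE)$ is torsion-free by \eqref{eq:base-change}.
  It contains a lift of $u \neq 0$, so $e^0(\cG,\cE) \neq 0$.
  On the other hand, $e^p(\cG,\cE) = 0$ for $p < 0$ by \eqref{eq:semicontinuity}.
  The smallest $p$ with $e^p(\cM,\cN) \neq 0$ is therefore $a-b$.
  By \eqref{eq:nakayama}, it is also $0$.
\end{proof}

\section{Deforming morphisms of twisted complexes}\label{sect:deform}

It remains to find a criterion for a morphism to lift to $(\cX,\ta)$.
By Lemma~\ref{lem:flat}, there are no $\ta$-twisted vector bundles of positive rank, so we construct the lifts from smooth bundles.

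\subsection{Superconnections}\label{subsect:superconnections}

Let $(V,d)$ be a bounded complex of $\alpha$-twisted holomorphic vector bundles.
Denote by $\cA(V)$ the twisted sheaf of smooth $(0,\bullet)$-forms with values in $V$, graded by total degree.
For a complex $P$ of untwisted bundles, such as $\sEnd\,V$, let $A(P)$ be its global Dolbeault complex.
All brackets are graded commutators.

A \emph{superconnection} on $V$ is an $R$-linear endomorphism $D$ of $\cA(V)[[t]]$ of degree $1$ such that
\[ D(\beta s) = (\db_t\beta)s + (-1)^q \beta\, Ds \quad \text{for all } \beta \in \cA^q[[t]]. \]
That is, $D$ is a collection of such operators on the $U_i$ which commute with the gluing maps.
This makes sense because the $\alpha_{ijk}$ are locally constant.
The square $D^2$ is an element of degree $2$ of $A(\sEnd\,V)[[t]]$.

Suppose that
\begin{equation}\label{eq:curved}
  D \equiv \db + d \bmod t \quad \text{and} \quad D^2 = t h \cdot \id.
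\end{equation}
By \eqref{eq:eta}, the operators $D_i := D - t\eta_i$ on $U_i$ satisfy
\[ D_i^2 = 0 \quad \text{and} \quad D_i \circ e^{tf_{ij}} = e^{tf_{ij}} \circ D_j. \]
We multiply the gluing maps of $V$ by $e^{tf_{ij}}$.
This glues the complexes $\bigl(\cA(V)[[t]]|_{U_i},D_i\bigr)$ to a bounded complex $\mathcal{V}_D$ of $\ta$-twisted $\cO_\cX$-modules.

\begin{lem}\label{lem:coherent}
  The complex $\mathcal{V}_D$ belongs to $\Db(\cX,\ta)$, and its reduction is $V$.
\end{lem}

\begin{proof}
  The terms of $\mathcal{V}_D$ have no $t$-torsion, and $\mathcal{V}_D/t$ is the Dolbeault resolution of $V$.
  We only have to check that the cohomology sheaves are coherent.
  Restrict to a polydisk in $U_i$ on which the terms of $V$ are holomorphically trivial.
  There, $D_i = \db_t + y_0 + y_1 + y_2$, where $y_q$ is a matrix with entries in $\cA^q[[t]]$ and $y_1 \equiv y_2 \equiv 0 \bmod t$.

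  Assume that $y_1$ and $y_2$ are divisible by $t^n$ for some $n \geq 1$.
  For a matrix of forms $z$ of total degree $0$, conjugation by $1 + t^n z$ changes $D_i$ by $-t^n(\db z + [d,z])$ modulo $t^{n+1}$.
  Every $(0,2)$-form on the polydisk is $\db$-exact, so a suitable matrix $z$ of $(0,1)$-forms makes $y_2$ divisible by $t^{n+1}$.
  The $(0,2)$-part of the equation $D_i^2 = 0$ is
  \[ \db_t y_1 + y_1^2 + [y_0,y_2] = 0. \]
  It now shows that the coefficient of $t^n$ in $y_1$ is $\db$-closed.
  A second conjugation, with a matrix $z$ of functions, makes $y_1$ divisible by $t^{n+1}$ as well.

  These conjugations converge $t$-adically, so we may assume $D_i = \db_t + y_0$.
  Then $D_i^2 = 0$ says that $y_0$ has entries in $\cO_\cX$ and that $y_0^2 = 0$.
  Hence $\mathcal{V}_D$ is locally the Dolbeault resolution of a bounded complex of finite free $\cO_\cX$-modules.
\end{proof}

\subsection{Traces}\label{subsect:traces}

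The supertrace $\str \colon \sEnd\,V \to \cO_X$ is a map of complexes.
Let $\sEnd_0V$ be its kernel.
We extend $\str$ to $A(\sEnd\,V)[[t]]$, where it vanishes on brackets.

By a \emph{connection} on $V$, we mean a superconnection $\delta$ which preserves each $\cA(V^i)[[t]]$ and satisfies $\delta \equiv \db \bmod t$.
Connections exist by a partition of unity argument.
In local holomorphic frames, $\delta = \db_t + \theta$ for a matrix $\theta$ of $(0,1)$-forms, and the induced connection on $\det V$ is $\db_t + \str\theta$.
This shows that $\str[\delta,y] = \db_t \str y$ for all $y \in A(\sEnd\,V)[[t]]$, and that $\str \delta^2$ is the square of the induced connection on $\det V$.

\begin{lem}\label{lem:trace}
  Assume that $V$ is simple of rank $0$ and that $\det V$ is a power of $H$.
  \begin{enumerate}[label={\upshape(\roman*)}]
    \item\label{item:connection} There is a connection $\delta$ on $V$ with $\str\delta^2 = 0$.
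    \item\label{item:traceless} We have $\Hh^2(X,\sEnd_0V) = 0$, and $\Hh^1(X,\sEnd_0V) \to \Ext^1(V,V)$ is surjective.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{item:connection}.
  The line bundle $\det V$ extends to a line bundle $\cL$ on $\cX$.
  The logarithm identifies $1 + t\cA^0[[t]]$ with a fine sheaf, so there is an isomorphism $\cL \otimes_{\cO_\cX} \cA^0[[t]] \simeq \cA^0(\det V)[[t]]$ which is the identity modulo $t$.
  It turns $\id \otimes \db_t$ into a connection of square zero on $\det V$.
  Take any connection on $V$.
  The connection it induces on $\det V$ differs from the previous one by some $\beta \in t\cA^1(X)[[t]]$.
  We remove this difference by adding $\pm(\beta/\rk V^i) \cdot \id$ on one nonzero term $V^i$.

  \ref{item:traceless}.
  Consider the long exact sequence of $0 \to \sEnd_0V \to \sEnd\,V \to \cO_X \to 0$.
  We have $\Hh^1(X,\cO_X) = 0$.
  Moreover, the trace $\Ext^2(V,V) \to \Hh^2(X,\cO_X)$ is Serre dual to $\C \to \Hom(V,V)$, and hence an isomorphism.
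\end{proof}

\subsection{The lifting criterion}\label{subsect:lifting}

\begin{prop}\label{prop:lift}
  Let $u \colon G \to E$ be a morphism between simple objects of $\Db(X,\alpha)$ of rank $0$ whose determinants are powers of $H$.
  Assume that $u^* \colon \Ext^1(E,E) \to \Ext^1(G,E)$ is surjective.
  Then $u$ is the reduction of a morphism $\cG \to \cE$ in $\Db(\cX,\ta)$.
\end{prop}

\begin{proof}
  Represent $u$ by a chain map of bounded complexes of twisted vector bundles, and let $(Q,d)$ be its cone.
  As a graded bundle, $Q = W \oplus V$, where $W$ is a subcomplex representing $E$ and the quotient complex $V$ represents $G[1]$.
  The off-diagonal block of $d$ is $u$.

  Let $\fg \subset A(\sEnd\,Q)$ consist of the elements which preserve $W$ and whose two diagonal blocks both have supertrace zero.
  It is closed under brackets and under the differential $[\db + d,-]$, and there is an exact sequence of complexes
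  \[ 0 \to A\bigl(\sHom(V,W)\bigr) \to \fg \to A(\sEnd_0W) \oplus A(\sEnd_0V) \to 0. \]
  By Lemma~\ref{lem:trace}\ref{item:traceless}, it yields an exact sequence
  \[ \Hh^1(X,\sEnd_0W) \oplus \Hh^1(X,\sEnd_0V) \to \Ext^1(G,E) \to \Hh^2(\fg) \to 0. \]
  On the first summand, the left map is composition with $\pm u$.
  It is surjective by the same lemma and our assumption.
  Thus, $\Hh^2(\fg) = 0$.

  Let $\delta$ be the direct sum of connections on $W$ and $V$ as in Lemma~\ref{lem:trace}\ref{item:connection}.
  For $y \in \fg^1[[t]]$ with $y \equiv d \bmod t$, put $D := \delta + y$ and
  \[ \Theta := D^2 - th \cdot \id = \delta^2 + [\delta,y] + \tfrac{1}{2}[y,y] - th \cdot \id. \]
  All four terms on the right lie in $\fg^2[[t]]$.
  For the last one, this is because $\rk W = \rk V = 0$.
  Moreover, $\Theta \equiv 0 \bmod t$.

  Starting with $y = d$, we solve $\Theta = 0$ order by order.
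  Suppose that $\Theta \equiv t^n w \bmod t^{n+1}$, with $n \geq 1$ and $w \in \fg^2$.
  As $[D,D^2] = 0$ and $\db_t h = 0$, we have $[D,\Theta] = 0$, and hence $[\db + d,w] = 0$.
  Since $\Hh^2(\fg) = 0$, there is $z \in \fg^1$ with $w = [\db + d,z]$.
  Replacing $y$ by $y - t^n z$ makes $\Theta$ divisible by $t^{n+1}$.

  In the limit, we obtain a superconnection on $Q$ which satisfies \eqref{eq:curved} and preserves $\cA(W)[[t]]$.
  The induced superconnections on $W$ and $V$ also satisfy \eqref{eq:curved}.
  By Lemma~\ref{lem:coherent}, we get a short exact sequence of complexes in $\Db(\cX,\ta)$ which reduces to $0 \to W \to Q \to V \to 0$.
  Up to shift and sign, its connecting morphism is the desired lift of $u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Suppose that $\Phi \colon \Db(X,\alpha) \to \Db(X',\alpha')$ is a Fourier--Mukai equivalence for which $\Phi^{\Hh}$ is not signed.

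\subsection{Initial reduction}\label{subsect:reduction}

This step follows \cite[\S 5.1]{Rei19}.
The isometry $j = \id_{\Hh^0 \oplus \Hh^4} \oplus -\id_{\Hh^2}$ satisfies
\[ j(e^B\sigma) = -e^{-B}\sigma \quad \text{and} \quad j(e^{B+i\omega}) = \overline{e^{-B+i\omega}}. \]
It is thus a Hodge isometry $\widetilde{\Hh}(X,B,\Z) \to \widetilde{\Hh}(X,-B,\Z)$.
It changes the signs of three of the four distinguished basis vectors, so it is not signed.
Consequently, $j \circ (\Phi^{\Hh})^{-1}$ is signed, and by Theorem~\ref{thm:HS} it is induced by an equivalence $\Db(X',\alpha') \to \Db(X,\alpha^{-1})$.
Composing with $\Phi$, we obtain an equivalence
\[ \Psi \colon \Db(X,\alpha) \to \Db(X,\alpha^{-1}) \quad \text{with} \quad v(\Psi F) = j\,v(F) \text{ for all } F. \]

\subsection{Conclusion}\label{subsect:conclusion}

Choose a primitive ample line bundle $H$, a smooth connected curve $C \in |nH|$ with $n > 0$, and a point $x \in C$.
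As $\Hh^2(C,\cO_C^*) = 0$, there is an $\alpha$-twisted line bundle on $C$.
Let $F$ be its pushforward to $X$, and let $\pi \colon F \to k(x)$ be a surjection onto the twisted skyscraper sheaf at $x$.
Both sheaves are simple, and $\Ext^p(F,k(x)) = 0$ for $p < 0$.

Let $\fm \subset \cO_{X,x}$ be the maximal ideal and $f \in \fm$ a local equation of $C$.
The map
\[ \pi^* \colon \Ext^1\bigl(k(x),k(x)\bigr) \to \Ext^1\bigl(F,k(x)\bigr) \]
is the restriction $\Hom_{\cO_{X,x}}(\fm,\C) \to \Hom_{\cO_{X,x}}\bigl((f),\C\bigr)$.
It is surjective because $f \notin \fm^2$.

Since $\Psi$ is an equivalence, the nonzero morphism $u := \Psi(\pi)$ from $G := \Psi(F)$ to $E := \Psi(k(x))$ inherits these properties:
$G$ and $E$ are simple, $\Ext^p(G,E) = 0$ for $p < 0$, and $u^* \colon \Ext^1(E,E) \to \Ext^1(G,E)$ is surjective.
Furthermore,
\[ v(G) = (0,-nH,s) \quad \text{and} \quad v(E) = (0,0,1) \]
for some $s \in \Z$.
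We apply \S\ref{sect:sheaves} and \S\ref{sect:deform} to $(X,\alpha^{-1})$ with the $B$-field lift $-B$.
By Proposition~\ref{prop:lift}, the morphism $u$ lifts to the formal deformation.
Proposition~\ref{prop:effective} then gives $-n \geq 0$.
This contradiction proves Theorem~\ref{thm:main}. \qed

\end{document}
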